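\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\F}{\mathcal F}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp thresholds in evolutionary obstacle problems]{Sharp thresholds for gradient regularity in evolutionary obstacle problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the thresholds up to which solutions of obstacle problems of evolutionary $p$-Laplace type, $p>2$, inherit the $C^{1,\alpha}$ regularity of the obstacle in full intrinsic cylinders. The question was raised by Kim and Nystr\"om. At a general interior point the threshold is the minimum of $1/(p-1)$ and the exponent of the stationary equation. The endpoint $1/(p-1)$ is attained when the stationary exponent is larger, and no second derivatives of the vector field are needed. At contact points the threshold is the critical exponent of a Liouville theorem, and we show that it is always strictly larger than $1/(p-1)$. This proves a conjecture of Andersson, Lindgren and Shahgholian. For the $p$-Laplacian the contact threshold tends to $1/(p-1)$ exponentially fast as the dimension grows, so $1/(p-1)$ is the best dimension-free exponent.
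\end{abstract}

\maketitle

\section{Introduction}

We study how much of the gradient regularity of an obstacle $\psi$ is inherited by a solution of
\begin{equation}\label{obs}
\max\{Hu,\psi-u\}=0,\qquad Hu\equiv\ddiv a(Du)-u_t .
\end{equation}
Here $x\in\R^n$, $n\ge2$, $p>2$ and $p'=p/(p-1)$. The vector field $a:\R^n\to\R^n$ is locally Lipschitz, and for almost every $z$ and every $\xi$,
\begin{equation}\label{asp}
\begin{cases}
|a(z)|+(|z|^2+s^2)^{\frac12}|\partial a(z)|\le L(|z|^2+s^2)^{\frac{p-1}2},\\
\langle\partial a(z)\xi,\xi\rangle\ge\nu(|z|^2+s^2)^{\frac{p-2}2}|\xi|^2,
\end{cases}
\end{equation}
with $0<\nu\le L$ and $s\ge0$. We call $n,p,\nu,L$ the \emph{data}. The model operator is $\Delta_pu-u_t$.

Kim and Nystr\"om \cite[Theorem 1.4]{KN} proved that $u$ has an intrinsic $C^{1,\alpha}$ expansion whenever $\psi$ has one, under two restrictions. The exponent has to be smaller than an implicit constant $\alpha_h$ coming from the parabolic gradient estimate, and $a$ has to be $C^2$ away from the origin, with
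\begin{equation}\label{C2}
|\partial^2a(z)|\le L'(|z|^2+s^2)^{\frac{p-3}2}.
\end{equation}
They asked for the sharp threshold, which they located between $\alpha_h$ and $1/(p-2)$ \cite[Remark 1.7]{KN}. We remove \eqref{C2} and show that there are two different thresholds, one at general points and one at contact points. They are separated by the number $1/(p-1)$.

\subsection{Intrinsic cylinders and expansions}
Put
\[
Q_r(\mu)=B_r\times(-\mu^{2-p}r^2,\mu^{2-p}r^2),\qquad Q_r^-(\mu)=Q_r(\mu)\cap\{t<0\},
\]
and omit $\mu$ when $\mu=1$. A \emph{modulus} is a continuous nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(1)=1$ such that, for some $A\ge1$ and $\alpha>0$,
\begin{equation}\label{mod}
\omega(\varrho)\le A(\varrho/r)^\alpha\omega(r),\qquad 0<r\le\varrho\le1.
\end{equation}
Affine functions $\ell$ are always independent of time.

\begin{definition}
Let $M>0$ and $\vp_\ell(r)=\max\{M\omega(r),|D\ell|+s\}$. A function $f$ has the \emph{$\omega$-expansion $\ell$ with constant} $\lambda\ge1$ if
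\[
|f-\ell|\le\lambda Mr\omega(r)\quad\text{in }Q_r(\lambda\vp_\ell(r))\cap Q_1(M),\qquad 0<r\le1 .
\]
A pair $(u,\psi)$ is \emph{admissible} if $u$ solves \eqref{obs} in $Q_1(M)$, $|u-u(0,0)|\le M$ there, and $\psi$ has an $\omega$-expansion $\ell$ with constant $1$ such that $|D\ell|+s\le M$.
\end{definition}

This is the pointwise setting of \cite{KN}, with $M=\bar\mu$, after a translation and a parabolic dilation. Nothing is assumed about $\psi_t$.

\subsection{Two exponents}
The first exponent concerns only the stationary equation. Write $E(v,r)=\inf_\ell\sup_{B_r}|v-\ell|$.

\begin{definition}[Stationary exponent]
The field $a$ has property $(E_\beta)$ if there is $K$ such that every bounded solution of $\ddiv a(Dv)=0$ in $B_1$ satisfies
\[
E(v,r)\le Kr^{1+\beta}E(v,1),\qquad0<r\le1.
\]
Let $\beta_a$ be the supremum of such $\beta$.
\end{definition}

By Lemma \ref{lem:E}, $(E_\beta)$ always holds for some $\beta>0$ and $K$ depending only on the data.

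For the second exponent, let $\F$ be either the family of all fields satisfying \eqref{asp} with given data and arbitrary $s$, or the single field $|z|^{p-2}z$ with $s=0$.

\begin{definition}[Contact exponent]
Let $0<\alpha<2/(p-2)$. The family $\F$ has property $(L_\alpha)$ if, for every $a\in\F$ with $s=0$, the only nonnegative solution of $Hu=0$ in $\R^{n+1}$ with $u(0,0)=0$ and
\begin{equation}\label{growth}
u(x,t)\le C\bigl(1+|x|+|t|^{1/\theta}\bigr)^{1+\alpha},\qquad\theta=2-\alpha(p-2),
\end{equation}
for some $C$, is $u\equiv0$. Let $\alpha_c=\alpha_c(\F)$ be the supremum of such $\alpha$.
\end{definition}

Condition \eqref{growth} becomes weaker as $\alpha$ increases, so $(L_\alpha)$ holds for every $\alpha<\alpha_c$. Up to the value of $C$, it says that $u\le CR^{1+\alpha}$ in $Q_R(CR^\alpha)$ for all $R\ge1$.

\subsection{Main results}

\begin{theorem}[Regularity in the interior]\label{thm:int}
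Assume \eqref{asp} and $(E_\beta)$. Let $\omega$ satisfy \eqref{mod} with
\[
\alpha<\beta\qquad\text{and}\qquad\alpha\le\frac1{p-1}.
\]
If $(u,\psi)$ is admissible, then $u$ has an $\omega$-expansion with a constant depending only on the data and on $A,\alpha,\beta,K$.
\end{theorem}

\begin{theorem}[Sharpness in the interior]\label{thm:sharp}
Fix $a$ as in \eqref{asp} and $\omega(r)=r^\alpha$, where $0<\alpha\le2/(p-2)$. Suppose that there is $\lambda$ such that, for all $M$ and all admissible pairs, $u$ has an $\omega$-expansion with constant $\lambda$. Then $(E_\alpha)$ holds. If $s=0$, then also $\alpha\le1/(p-1)$.
\end{theorem}

Thus, for each field with $s=0$, the interior threshold is exactly $\min\{\beta_a,1/(p-1)\}$.

\begin{corollary}\label{cor:plap}
Let $Hu=\Delta_pu-u_t$. Suppose that $n=2$ or, more generally, that for some $\beta\in(1/(p-1),1)$ all bounded $p$-harmonic functions satisfy
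\begin{equation}\label{gap}
[Dv]_{C^{0,\beta}(B_{1/2})}\le C\sup_{B_1}|v|.
\end{equation}
Then the conclusion of Theorem \ref{thm:int} holds for every $\alpha\le1/(p-1)$, and fails for $\omega(r)=r^\alpha$ when $1/(p-1)<\alpha\le2/(p-2)$.
\end{corollary}

At contact points the stationary exponent plays no role.

\begin{theorem}[Regularity at contact points]\label{thm:contact}
For either choice of $\F$ the following hold.
\begin{enumerate}
\item[(i)] $\alpha_c>1/(p-1)$.
\item[(ii)] Let $a\in\F$ and let $\omega$ satisfy \eqref{mod} with $\alpha<\alpha_c$. If $(u,\psi)$ is admissible and $u(0,0)=\psi(0,0)$, then the $\omega$-expansion of $\psi$ is also an $\omega$-expansion of $u$, with a constant $\lambda(\F,A,\alpha)$.
\item[(iii)] Statement {\rm(ii)} is false for $\omega(r)=r^\alpha$ if $\alpha_c<\alpha\le2/(p-2)$.
\end{enumerate}
\end{theorem}

For the $p$-Laplacian, the next two statements were conjectured in the remark that closes \cite[Section 4]{ALS}.

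\begin{corollary}\label{cor:ALS}
Assume \eqref{asp}.
\begin{enumerate}
\item[(i)] Let $u$ solve \eqref{obs} in $Q_1^-$, with $u(0,0)=\psi(0,0)$ and $|u-u(0,0)|\le1$. Suppose that $|\psi-\ell|\le\frac12(|x|^2+|t|)$, where $|D\ell|+s\le1$. Then
\[
|u-\ell|\le C(|x|^{p'}+|t|)\quad\text{in }Q_1^-,
\]
with $C$ depending only on the data.
\item[(ii)] Let $s=0$, and let $u\ge0$ solve $Hu=0$ in $\R^n\times(-\infty,0)$ and be continuous up to $t=0$. If $u(0,0)=0$ and $u\le C(1+|x|^{p'}+|t|)$, then $u\equiv0$.
\end{enumerate}
\end{corollary}

Our last result locates $\alpha_c$ for the model operator.

\begin{theorem}[The contact threshold of the $p$-Laplacian]\label{thm:bounds}
Let $\F=\{|z|^{p-2}z\}$. Then
\begin{equation}\label{lower}
\alpha_0\equiv\Bigl(p-2+\frac{(n-1)(p-2)^2}{4(p-1)}\Bigr)^{-1}\le\alpha_c\le\frac1{p-2}.
\end{equation}
Moreover, put
\[
N=\frac n{p'},\qquad\sigma_0=\frac{(\sqrt{N+2}+\sqrt2)^2}{(p-1)N},\qquad\e_1=\frac{(\sigma_0e^{1-\sigma_0})^N}{p-2}.
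\]
If $\sigma_0<1$ and $\e_1\le1$, then
\begin{equation}\label{upper}
\frac1{p-1}<\alpha_c\le\frac1{p-1}+p'\e_1 .
\end{equation}
\end{theorem}

\begin{remark}
With the other parameter fixed, these bounds give
\[
\alpha_c=\begin{cases}
\frac1{p-1}+O(e^{-cn})&\text{as }n\to\infty,\\[2pt]
\frac1{p-1}+O(p^{-n-1})&\text{as }p\to\infty,\\[2pt]
\frac1{p-2}+O(1)&\text{as }p\downarrow2,
\end{cases}
\]
where $c=c(p)>0$. In particular, the estimate at contact points holds in all dimensions if and only if $\alpha\le1/(p-1)$.
\end{remark}

\subsection{Proofs: arguing from the time derivative}
The exponent $1/(p-1)$ corresponds to the scaling that leaves $u_t$ unchanged. If $Hu=0$, then $u_t$ solves the linearized equation, which may degenerate. On the set $\{u_t\ge\eta\}$, however, we have $\ddiv a(Du)\ge\eta$, and this prevents $Du$ from being small on large sets. We turn this observation into a weighted Faber--Krahn inequality for functions supported in $\{u_t\ge\eta\}$. That is enough for De Giorgi's method at positive levels. It gives a bound for $u_t$ and a decay estimate for its supremum, from which $(L_{1/(p-1)})$ follows. Compactness then yields the strict inequality in Theorem \ref{thm:contact}(i).

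At a point outside the contact set, the contact estimate remains valid down to the scale at which $u$ separates from $\psi$. Below that scale we treat $u_t$ as a bounded right-hand side in the stationary equation.

\subsection{Organization of the paper}
Section \ref{sec:lit} compares the results with earlier work, and Section \ref{sec:prelim} collects standard tools. Section \ref{sec:time} contains the estimates for $u_t$ and the Liouville theorem. Theorem \ref{thm:contact} and Corollary \ref{cor:ALS} are proved in Section \ref{sec:contact}, the interior results in Section \ref{sec:across}, and Theorem \ref{thm:bounds} in Section \ref{sec:model}.

\section{Earlier work, our contribution and what remains open}\label{sec:lit}

Optimal regularity in intrinsic $C^{0,\alpha}$ spaces is due to Kuusi, Mingione and Nystr\"om \cite{KMN}, and the $C^{1,\alpha}$ framework is that of \cite{KN}. Beyond $\alpha_h$, the interior estimates of \cite{KN} at contact points hold in backward paraboloids, or under an extra hypothesis on the solution. Theorem \ref{thm:int} contains \cite[Theorem 1.4]{KN}. Indeed, \eqref{C2} implies $(E_{\alpha_h})$ by Lemma \ref{lem:E}. Also $\alpha_h\le1/(p-1)$, because $\alpha_h$ does not depend on $s$, and for $s=0$ the solution $t+\phi(x)$ of Subsection \ref{sub:sharp} is no better than $C^{1,1/(p-1)}$ at a critical point of $\phi$.

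Andersson, Lindgren and Shahgholian \cite{ALS} proved the estimate of Corollary \ref{cor:ALS}(i) for the $p$-Laplacian under the assumption $u_t\in L^\infty$. Without an obstacle, Lee, Lian, Yun and Zhang \cite{LLYZ} proved that $u_t$ is locally bounded for the $p$-Laplace evolution, and used this to reduce spatial regularity to the elliptic problem. We use the same reduction. Their Bernstein argument differentiates the coefficients, so it does not apply under \eqref{asp} alone. Boundedness of $u_t$ by itself also does not reach the critical growth in Corollary \ref{cor:ALS}(ii).

Estimate \eqref{gap} was proved in the plane by Ara\'ujo, Teixeira and Urbano \cite[Proposition 2]{ATU}. According to recent preprints, it is equivalent to the $C^{p'}$ conjecture for the pair $(n,p)$ \cite[Theorem 2.2]{MWZ2}, and that conjecture holds in each dimension for $p$ near $2$ \cite{LL} and for $p$ large \cite{MWZ1}. Corollary \ref{cor:plap} then applies in these cases too. None of our proofs depends on those preprints.

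Several techniques are borrowed. The comparison function in Lemma \ref{lem:repl} comes from \cite{KMN,KN}, and the division into degenerate and nondegenerate scales from \cite{ALS,KN}. In the elliptic case, Damascelli and Sciunzi \cite{DS} used the sign of the right-hand side to obtain integrability of $|Du|^{2-p}$ and weighted Sobolev inequalities. The passage from a Faber--Krahn inequality to a mean value inequality follows Grigor'yan \cite{G}, and the logarithmic test function goes back to Moser. The exponent $\alpha_0$ appears in the gradient estimates of Bartier and Lauren\c cot \cite{BL} for the Cauchy problem; Lemma \ref{lem:bern} is a local version. The example behind \eqref{upper} is the focusing solution of Gil and V\'azquez \cite{GV}, the analogue of the Aronson--Graveleau solution \cite{AG}. We repeat its construction in order to bound its exponent.

Three points are left open. First, we do not compute $\alpha_c$. Gil and V\'azquez suggested that focusing solutions give the optimal regularity for the $p$-Laplacian, and we neither prove nor disprove this. Second, we do not prove \eqref{gap} for the remaining pairs $(n,p)$. Theorem \ref{thm:sharp} shows that information about the stationary equation cannot be avoided there. Third, we do not decide the endpoints $\alpha=\alpha_c$ and $\alpha=\beta_a\le1/(p-1)$.

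\section{Preliminaries}\label{sec:prelim}

\subsection{Concept of solutions}
Solutions and supersolutions of $Hu=0$ are continuous weak solutions and supersolutions, locally in $L^p_tW^{1,p}_x$. A function $u$ solves \eqref{obs} in a cylinder $Q$ if $u$ and $\psi$ are continuous on $\overline Q$, $u\ge\psi$, and $u$ is a supersolution in $Q$ and a solution in $Q\cap\{u>\psi\}$.

In cylinders over balls, the equation and the obstacle problem are uniquely solvable for compatible continuous boundary data. The comparison principle holds in every bounded open set $U\subset\{t<T\}$, with the ordering required on $\partial U\cap\{t<T\}$. See \cite{KKP,KKS} and \cite[Section 3]{KN}.

In particular, a solution of \eqref{obs} in $Q_1^-(M)$ has a \emph{forward extension} to $Q_1(M)$. It is the solution with obstacle $\psi(x,\min\{t,0\})$ and boundary values $u(x,\min\{t,0\})$. By comparison, it agrees with $u$ for $t\le0$ and has the same supremum and infimum.

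For $\rho,m>0$, the \emph{$(\rho,m)$-rescaling} of $u$ is
\[
\tilde u(x,t)=\frac{u(\rho x,\rho^2m^{2-p}t)}{\rho m}.
\]
It turns $Q_\rho(m)$ into $Q_1$, $a$ into $m^{1-p}a(m\,\cdot)$ and $s$ into $s/m$. It preserves the data, the family $\F$, and $(E_\beta)$ with its constant.

\subsection{Technical tools}
We use the following known results.

\smallskip\noindent\emph{Interior estimates} \cite{DB,KM}, \cite[Theorem 4.1]{KN}. If $Hu=0$ and $|u|+s\le M$ in a cylinder, then $u$ and $Du$ are bounded in $C^{0,\beta_0}$ away from the parabolic boundary. The exponent $\beta_0>0$ depends only on the data. The bound depends also on $M$ and on the domains.

\smallskip\noindent\emph{Harnack inequality} \cite{DGV}. If $s=0$, $u\ge0$ solves $Hu=0$ in $\R^{n+1}$ and $u_0=u(x_0,t_0)>0$, then
\begin{equation}\label{harnack}
u_0\le C\inf_{B_r(x_0)}u(\cdot,t_0+cu_0^{2-p}r^p)\qquad\text{for all }r>0,
\end{equation}
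where $c,C>0$ depend only on the data.

\smallskip
Condition \eqref{asp} implies
\begin{equation}\label{mono}
\begin{aligned}
\langle a(z)-a(z'),z-z'\rangle&\ge c(|z|+|z'|+s)^{p-2}|z-z'|^2,\\
|a(z)-a(z')|&\le C(|z|+|z'|+s)^{p-2}|z-z'|.
\end{aligned}
\end{equation}
Hence the difference of two solutions $v_1,v_2$ solves a uniformly parabolic equation in divergence form wherever $|Dv_1|+|Dv_2|+s$ lies between two positive constants. The De Giorgi--Nash--Moser theory \cite{Li} applies there.

We also use the usual \emph{regularization}. The mollification $a_j$ of $a$ at scale $1/j$ satisfies \eqref{asp} with $s+1/j$ in place of $s$, and with $\nu,L$ changed by factors depending on $n,p$. Solve the equation for $a_j$ in an interior cylinder, with the boundary values of $u$. The solutions $u_j$ are uniformly bounded, and smooth by Schauder theory. Testing with $u_j-u$ and using \eqref{mono} gives $u_j\to u$ in $L^p$, and hence locally uniformly. This also extends the interior estimates from smooth to Lipschitz fields.

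Finally, the interior estimates give \emph{compactness}. If $u_j$ are locally uniformly bounded solutions for fields $a_j\in\F$ with $s_j\to0$, then along a subsequence $a_j$, $u_j$ and $Du_j$ converge locally uniformly. The limit solves the equation for a field in $\F$ with $s=0$.

\begin{lemma}\label{lem:repl}
Let $u$ solve \eqref{obs} in $Q=Q_r(m)$, and let $|\psi-\ell|\le\delta$ in $Q$. Then there is a solution $v$ of $Hv=0$ in $Q$ with $v\ge\ell$ and $u\le v\le u+2\delta$.
\end{lemma}

\begin{proof}
Let $v$ have the boundary values $u+2\delta$. Comparison with $\ell+\delta$ and with the supersolution $u+2\delta$ gives $\psi\le\ell+\delta\le v\le u+2\delta$. Thus $v\ge u$ on $\{u=\psi\}$, and comparison in $Q\cap\{u>\psi\}$ gives $v\ge u$ everywhere.
\end{proof}

\begin{lemma}\label{lem:lin}
Let $h\ge0$ be a bounded solution of a uniformly parabolic equation in divergence form in $Q_{1/2}$. For every $\gamma>0$ there are $\sigma\in(0,1/8)$ and $C$, depending only on $n$, $\gamma$ and the ellipticity constants, such that
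\[
\sup_{Q_\sigma}h\le\sigma^\gamma\sup_{Q_{1/2}}h+Ch(0,0).
\]
\end{lemma}

\begin{proof}
Assume $\sup h=1$. Moser's Harnack inequality gives $h(\cdot,-2\sigma^2)\le k\equiv C_\sigma h(0,0)$ in $B_{3/8}$. Let $J(r)=\sup_{|t|<2\sigma^2}\int_{B_r}(h-k)_+^2\,dx$. The energy estimate with a time-independent cutoff gives
\[
J(r)\le C\sigma^2(r'-r)^{-2}J(r'),\qquad \tfrac14\le r<r'\le\tfrac38 .
\]
After $j$ steps, $J(1/4)\le C_j\sigma^{2j}$, with $C_j$ independent of $\sigma$. Local boundedness of subsolutions yields $(h-k)_+\le C_j\sigma^{j-n/2}$ in $Q_\sigma$. Choose $j>\gamma+n/2$, and then $\sigma$ small.
\end{proof}

\section{Time derivative estimates for weak solutions}\label{sec:time}

There is no obstacle in this section. We prove the following two results.

\begin{theorem}\label{thm:ut}
Assume \eqref{asp}. If $Hu=0$ and $|u|+s\le M$ in $Q_1^-$, then $|u_t|\le C$ in $Q_{1/2}^-$, where $C$ depends only on the data and $M$.
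\end{theorem}

\begin{proposition}\label{prop:liou}
Property $(L_\alpha)$ holds for $\alpha=1/(p-1)$.
\end{proposition}

In the next three lemmas $a$ is smooth, $s>0$, $T\ge4$, and $u$ is a solution with $|u|+s\le M$ in $B_4\times(-T-1,0)$. Constants may depend on the data, on $M$ and $T$, and on a parameter $\eta>0$. They do not depend on a lower bound for $s$.

Put $w=u_t$ and $g=(|Du|^2+s^2)^{1/2}$. By the interior estimates, $g$ is bounded in $C^{0,\beta_0}$ on $B_{7/2}\times[-T-\frac12,0)$. The functions $w$ and $u_{x_i}$ solve
\begin{equation}\label{linearized}
h_t=\ddiv(\partial a(Du)Dh).
\end{equation}
Since $|w|\le Cg^{p-2}|D^2u|$, the energy estimate for $u_{x_i}$ gives
\begin{equation}\label{inverse}
\int_{-T}^0\int_{B_3}g^{2-p}w^2\le C\int_{-T}^0\int_{B_3}g^{p-2}|D^2u|^2\le C.
\end{equation}

\subsection{A Faber--Krahn inequality}

\begin{lemma}\label{lem:FK}
There is $\kappa>0$, depending only on the data, with the following property. Let $t\in[-T,0)$, and let $\phi$ be Lipschitz with compact support in $B_3$. If $w(\cdot,t)\ge\eta$ on $\Sigma=\{\phi\ne0\}$, then
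\[
\int\phi^2\,dx\le C|\Sigma|^\kappa\,\mathcal E(\phi),\qquad\mathcal E(\phi)\equiv\int g(x,t)^{p-2}|D\phi|^2\,dx .
\]
\end{lemma}

\begin{proof}
Multiplying $w=\ddiv a(Du)$ by $\phi^2$ and integrating by parts, we get $\eta\int\phi^2\le2L\int g^{p-1}|\phi||D\phi|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{poinc}
\int\phi^2\le C\bigl(\sup_\Sigma g\bigr)^p\mathcal E(\phi).
\end{equation}
Let $0<\delta\le1$. Since $g$ is H\"older continuous, there is a Lipschitz function $\chi_\delta:B_3\to[0,1]$ which equals $1$ on $\{g\le\delta\}$, vanishes on $\{g\ge2\delta\}$, and satisfies $|D\chi_\delta|\le C\delta^{-1/\beta_0}$. Put $J=\int_{\{g>\delta\}}\phi^2$. Applying \eqref{poinc} to $\chi_\delta\phi$ gives
\[
\int\phi^2\le\int(\chi_\delta\phi)^2+J\le C\delta^p\mathcal E(\phi)+C\delta^{-2/\beta_0}J.
\]
The function $(1-\chi_{\delta/2})\phi$ equals $\phi$ on $\{g>\delta\}$ and vanishes on $\{g\le\delta/2\}$. The Euclidean Faber--Krahn inequality for this function, followed by \eqref{poinc} for $\phi$, gives
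\[
J\le C|\Sigma|^{2/n}\Bigl(\delta^{2-p}\mathcal E(\phi)+\delta^{-2/\beta_0}\int\phi^2\Bigr)\le C|\Sigma|^{2/n}\delta^{-p-2/\beta_0}\mathcal E(\phi).
\]
Choose $\delta$ so that $\delta^{2p+4/\beta_0}=(|\Sigma|/|B_3|)^{2/n}$. Then $\int\phi^2\le C\delta^p\mathcal E(\phi)$, which is the claim.
\end{proof}

\subsection{Boundedness and decay}

\begin{lemma}\label{lem:sup}
For every $k\ge\eta$,
\[
\sup_{Q_1^-}(w-k)_+\le C\|(w-k)_+\|_{L^2(Q_2^-)}.
\]
\end{lemma}

\begin{proof}
For $b>0$ let $k_j=k+b(1-2^{-j})$, $r_j=1+2^{-j}$, $r_j'=(r_j+r_{j+1})/2$, and $I_j=\iint_{Q_{r_j}^-}(w-k_j)_+^2$. The coefficients in \eqref{linearized} are bounded. The energy estimate at level $k_j$ and Chebyshev's inequality therefore give
\[
|B_{r_j'}\cap\{w(\cdot,t)>k_{j+1}\}|\le C16^jb^{-2}I_j,\qquad-(r_j')^2<t<0.
\]
Let $\phi=\zeta_j(w-k_{j+1})_+$, where $\zeta_j$ is a standard parabolic cutoff for $Q^-_{r_j'}$ which equals $1$ on $Q^-_{r_{j+1}}$. The energy estimate at level $k_{j+1}$ gives $\iint g^{p-2}|D\phi|^2\le C4^jI_j$. Applying Lemma \ref{lem:FK} on each time slice, we obtain
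\[
I_{j+1}\le C4^j(16^jb^{-2}I_j)^\kappa I_j .
\]
Hence $I_j\to0$ whenever $b^2\ge C'I_0$, for a suitable $C'$. Then $w\le k+b$ in $Q_1^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ut}]
In the setting of the lemmas, take $T=4$ and $k=\eta=1$. By \eqref{inverse}, $\|w\|_{L^2(Q_2^-)}\le C$, so $w\le C$ in $Q_1^-$. The same applies to $-u$, which solves the equation for the field $-a(-z)$. The theorem follows by rescaling, covering and regularization.
\end{proof}

Fix a radially nonincreasing $\zeta\in C_0^\infty(B_3)$ which is constant on $B_2$ and satisfies $\int\zeta^2=1$.

\begin{lemma}\label{lem:decay}
Let $\eta\le W\le M$, and suppose that $-M\le w\le W$ in $B_3\times[-T,0)$. If $\int w(x,t_*)\zeta^2\,dx\le\eta/4$ for some $t_*\in[-T,-4]$, then
\[
w\le(1-\delta)W\quad\text{in }Q_1^-,
\]
where $\delta\in(0,1)$ depends only on the data and on $M,T,\eta$.
\end{lemma}

\begin{proof}
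Let $\Phi(y)=y-1-\log y$ for $0<y\le1$, and $\Phi(y)=0$ for $y\ge1$. This function is locally $C^{1,1}$, and $\Phi''\ge(\Phi')^2$. For a large number $\Lambda$ put
\[
F=\Phi\Bigl(\frac{2(W-w)}W+e^{-\Lambda}\Bigr),\qquad\bar F(t)=\int F(x,t)\zeta^2\,dx.
\]
Then $0\le F\le\Lambda$, and $F=0$ where $w\le W/2$. The constants below do not depend on $\Lambda$.

Let $P$ be the measure of $\{w(\cdot,t_*)\le W/2\}$ with respect to $\zeta^2dx$. The hypothesis gives $\eta/4\ge(1-P)W/2-MP$, so $P\ge b\equiv\eta/(6M)$. Hence $\bar F(t_*)\le(1-b)\Lambda$. The argument of $\Phi$ solves \eqref{linearized}, and therefore
\[
\bar F'(t)\le-\nu\int g^{p-2}|DF|^2\zeta^2+2L\int g^{p-2}|DF|\zeta|D\zeta|\le-\frac\nu2\int g^{p-2}|DF|^2\zeta^2+C.
\]
Consequently
\[
\bar F(t)\le(1-b)\Lambda+C\quad(t_*\le t<0),\qquad\int_{-4}^0\!\int g^{p-2}|DF|^2\zeta^2\le C\Lambda .
\]
The gradient $DF$ vanishes outside $\{w>\eta/2\}$. By \eqref{inverse}, the integral of $g^{2-p}$ over this set is at most $C$. Poincar\'e's inequality with the radial weight $\zeta^2$ and the Cauchy--Schwarz inequality now give
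\[
\iint_{Q_2^-}|F-\bar F|\le C\int_{-4}^0\!\int|DF|\zeta^2\le C\sqrt\Lambda .
\]
Let $k=W(1-e^{-\Lambda}/2)$. On $\{w>k\}$ we have $F\ge\Lambda-2$, so $F-\bar F\ge b\Lambda/2$ there if $\Lambda$ is large. Thus $|Q_2^-\cap\{w>k\}|\le C\Lambda^{-1/2}$. Lemma \ref{lem:sup}, with $\eta/2$ in place of $\eta$, yields
\[
\sup_{Q_1^-}(w-k)_+\le C\Lambda^{-1/4}(W-k)\le\tfrac12(W-k)
\]
for a fixed large $\Lambda$. This is the claim with $\delta=e^{-\Lambda}/4$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:liou}}
Let $u$ be an entire solution with $s=0$ and $0\le u\le C_0(1+|x|^{p'}+|t|)$. We first show that $u_t\le0$. These hypotheses are invariant under translations, up to the value of $C_0$. It therefore suffices to prove that $u_t\le\eta$ in $Q_1^-$ for each $\eta>0$.

Write $\mathcal Q_\rho=B_\rho\times(-\rho^{p'},0)$. Let $C_1=14(C_0+1)+1$ and $T=4+4C_1/\eta$, and choose $R$ such that $B_4\times(-T-1,0)\subset\mathcal Q_R$. Fix an integer $j\ge1$. Let $v$ be a regularized solution, with parameter $s\le1$, such that $|v-u|\le1$ in $\mathcal Q_{R^{j+1}}$. For $1\le\rho\le R^j$, the rescaled solution $v_\rho(x,t)=\rho^{-p'}v(\rho x,\rho^{p'}t)$ also has parameter at most $1$, and
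\[
-1\le v_\rho\le(C_0+1)(1+|x|^{p'}+|t|)\quad\text{in }\mathcal Q_R .
\]
This rescaling preserves the values of the time derivative. Theorem \ref{thm:ut}, applied to $v_{R^j}$ with a covering, gives $|v_t|\le M$ in $\mathcal Q_{R^j}$, with $M$ independent of $j$ and $v$. Enlarge $M$ so that also $|v_\rho|+1\le M$ in $\mathcal Q_R$. Moreover,
\[
\int_{-T}^{-4}\!\int\partial_tv_\rho\,\zeta^2=\int\bigl(v_\rho(x,-4)-v_\rho(x,-T)\bigr)\zeta^2\,dx\le C_1=\frac\eta4(T-4).
\]
So each $v_\rho$ has a time $t_*$ as in Lemma \ref{lem:decay}. That lemma shows that the numbers $W_i=\sup_{\mathcal Q_{R^i}}v_t$ satisfy
\[
W_i\le\max\{\eta,(1-\delta)W_{i+1}\},\qquad0\le i<j,
\]
with $\delta$ independent of $j$ and $v$. Choose $j$ with $(1-\delta)^jM\le\eta$. Then $v_t\le\eta$ in $\mathcal Q_1=Q_1^-$, and we let $v\to u$.

Now suppose that $u(0,0)=0$. Since $u_t\le0$, we have $u(0,t)=0$ for all $t\ge0$. If $u$ were positive somewhere, \eqref{harnack} would give $u(0,t)>0$ for large $t$. Hence $u\equiv0$.\qed

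\section{Analysis at contact points}\label{sec:contact}

Let $(u,\psi)$ be admissible, and let $\ell$ be the expansion of $\psi$. After a rescaling and the subtraction of a constant, $M=1$ and $\psi(0,0)=\ell(0)=0$. Put
\begin{equation}\label{notation}
\begin{gathered}
d=u(0,0)\ge0,\qquad\mu=|D\ell|+s,\qquad\vp=\max\{\omega,\mu\},\\
I=\{r\in(0,1]:d\le4r\omega(r)\}.
\end{gathered}
\end{equation}
If $r\in I$, then $[r,1]\subset I$. At a contact point $I=(0,1]$. Note that $\vp$ satisfies \eqref{mod} whenever $\omega$ does, with the same constants.

\begin{proposition}\label{prop:near}
Let $a\in\F$. Suppose that $\vp$ satisfies \eqref{mod} with $A$ and $\alpha<\alpha_c$, and that $\omega$ satisfies \eqref{mod} with $A$ and some exponent $\bar\alpha$. Then there is $\lambda=\lambda(\F,A,\alpha,\bar\alpha)\ge A$ such that
\[
|u-\ell|\le\lambda r\omega(r)\quad\text{in }Q_r(\lambda\vp(r)),\qquad r\in I.
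\]
\end{proposition}

These cylinders lie in $Q_1$, since $\vp(r)\ge r^\alpha/A$ and $\alpha<2/(p-2)$. We may assume that $I\ne\emptyset$. Then $d\le4$ and $|u|\le5$.

\subsection{The degenerate case}

\begin{lemma}\label{lem:deg}
There is $\lambda_0=\lambda_0(\F,A,\alpha)\ge A$ such that $|u|\le\lambda_0r\vp(r)$ in $Q_r(\lambda_0\vp(r))$ for all $r\in I$.
\end{lemma}

\begin{proof}
Otherwise there are $\lambda_j\to\infty$ and problems as above for which the continuous function
\[
\Theta_j(r)=\frac1{\lambda_jr\vp_j(r)}\sup_{Q_r(\lambda_j\vp_j(r))}|u_j|
\]
exceeds $1$ somewhere in $I_j$. We have $\Theta_j(r)\le5A\lambda_j^{-1}r^{-1-\alpha}$. So for large $j$ there is a largest $r_j$ with $\Theta_j(r_j)=1$, and $r_j\in I_j$, $r_j\to0$.

Apply the $(r_j,\lambda_j\vp_j(r_j))$-rescaling. Then $\sup_{Q_1}|\tilde u_j|=1$, $0\le\tilde u_j(0,0)\le4/\lambda_j$ and $\tilde s_j\le1/\lambda_j$. Recall that $|\psi_j|\le2r\vp_j(r)$ in $Q_r(\vp_j(r))\cap Q_1$. By \eqref{mod} and the maximality of $r_j$,
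\[
|\tilde u_j|\le AR^{1+\alpha},\quad|\tilde\psi_j|\le\frac{2A}{\lambda_j}R^{1+\alpha}\quad\text{in }Q_R(AR^\alpha),\qquad1\le R\le\frac1{r_j}.
\]
These cylinders exhaust $\R^{n+1}$. By Lemma \ref{lem:repl}, on each of them $\tilde u_j$ differs from a solution of the equation by $o(1)$. By compactness, a subsequence converges locally uniformly to an entire solution $\tilde u\ge0$, for a field in $\F$ with $s=0$. It satisfies \eqref{growth}, $\tilde u(0,0)=0$ and $\sup_{Q_1}\tilde u=1$. This contradicts $(L_\alpha)$.
\end{proof}

\subsection{The nondegenerate case}

\begin{proof}[Proof of Proposition \ref{prop:near}]
If $r\in I$ and $\omega(r)\ge\mu$, Lemma \ref{lem:deg} gives $|u-\ell|\le(\lambda_0+1)r\omega(r)$ in $Q_r(\lambda_0\vp(r))$.

Now let $r\in I$ and $\omega(r)\le\mu$, so that $\vp(r)=\mu$. Put $S(r)=\sup_{Q_r(\lambda_0\mu)}|u-\ell|$. Let $v$ be given by Lemma \ref{lem:repl} in $Q_r(\lambda_0\mu)$, with $\delta=r\omega(r)$. Then $h=v-\ell$ satisfies
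\[
0\le h\le S(r)+2\delta,\qquad h(0,0)\le6\delta,\qquad-\delta\le u-\ell\le h.
\]
After the $(r,\lambda_0\mu)$-rescaling we have $|\tilde v|\le3$ by Lemma \ref{lem:deg}, and $|D\tilde\ell|+\tilde s=1/\lambda_0$. Hence $|D\tilde v|\le C$ in $Q_{1/2}$, and $\tilde v-\tilde\ell$ solves a uniformly parabolic equation there. Lemma \ref{lem:lin} with $\gamma=2+\bar\alpha$ gives
\[
S(\sigma r)\le\sigma^{2+\bar\alpha}S(r)+Cr\omega(r).
\]
Let $r_0$ be the largest radius with $\omega(r_0)=\mu$, and put $r_i=\sigma^ir_0$. By the first case $S(r_0)\le Cr_0\omega(r_0)$. Iteration and \eqref{mod} give, as long as $r_i\in I$,
\[
S(r_i)\le C\sum_{l=0}^i\sigma^{(2+\bar\alpha)(i-l)}r_l\omega(r_l)\le CAr_i\omega(r_i)\sum_{l=0}^i\sigma^{i-l}\le Cr_i\omega(r_i).
\]
For $r\in I\cap(r_{i+1},r_i]$, use $S(r)\le S(r_i)$ and \eqref{mod} once more.
\end{proof}

\subsection{Proof of Theorem \ref{thm:contact}}
(i) Suppose that $(L_{\alpha_j})$ fails along a sequence $\alpha_j\downarrow1/(p-1)$, and let $u_j$ be corresponding nontrivial solutions. After a $(\rho,m)$-rescaling with $\rho$ large and then $m$ small, $\sup_{Q_1}u_j\ge1$. Put $\gamma_j=\alpha_j+1/j$. The continuous function
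\[
R\mapsto R^{-1-\gamma_j}\sup_{Q_R(R^{\gamma_j})}u_j
\]
tends to $0$ as $R\to\infty$. Let $R_j\ge1$ be the largest radius at which it equals $1$. The $(R_j,R_j^{\gamma_j})$-rescaling of $u_j$ vanishes at the origin, has supremum $1$ over $Q_1$, and is at most $R^{1+\gamma_j}$ in $Q_R(R^{\gamma_j})$ for $R\ge1$. By compactness, a subsequence converges to a nontrivial solution which contradicts Proposition \ref{prop:liou}.

(ii) This is Proposition \ref{prop:near} with $d=0$.

(iii) Suppose that the conclusion of (ii) holds for $\omega(r)=r^\alpha$, and let $0<\alpha'<\alpha$. Let $u\ge0$ be an entire solution with $s=0$, $u(0,0)=0$, and $u\le CR^{1+\alpha'}$ in $Q_R(CR^{\alpha'})$ for $R\ge1$. Apply the estimate to $u(Rx,R^2t)/R$, with $\psi=0$ and $M=CR^{\alpha'}$. For fixed $\varrho\le R$ it gives
\[
u\le\varrho\,m_R\quad\text{in }Q_\varrho(m_R)\cap Q_R(CR^{\alpha'}),\qquad m_R=\lambda C\varrho^\alpha R^{\alpha'-\alpha}.
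\]
Letting $R\to\infty$, we find $u=0$ in $B_\varrho\times\R$. So $(L_{\alpha'})$ holds for every $\alpha'<\alpha$, and $\alpha\le\alpha_c$.\qed

\subsection{Proof of Corollary \ref{cor:ALS}}
(i) Pass to the forward extension. Let $\mu=|D\ell|+s$, and put
\[
\vp(r)=\max\{r^{1/(p-1)},\mu\},\qquad\omega(r)=r\vp(r)^{2-p}.
\]
Then $r\le\omega(r)\le r^{1/(p-1)}$ and $\max\{\omega,\mu\}=\vp$, and $\omega$ is a modulus with $A=1$ and exponent $1$. Also
\[
Q_r(\lambda\vp(r))=B_r\times\{|t|<\lambda^{2-p}r\omega(r)\}.
\]
Taking $\lambda=1$ here shows that the pair is admissible. By Theorem \ref{thm:contact}(i), Proposition \ref{prop:near} applies with $\alpha=1/(p-1)$ and $\bar\alpha=1$.

If $|t|\ge\lambda^{2-p}$, the claim follows from $|u-\ell|\le2$. Otherwise, take the smallest $r$ for which $(x,t)\ne(0,0)$ lies in the closure of $Q_r(\lambda\vp(r))$. Then $r=|x|$ or $r\omega(r)=\lambda^{p-2}|t|$. In both cases $r\omega(r)\le C(|x|^{p'}+|t|)$.

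(ii) Choose $\alpha'=1/(p-1)<\alpha<\alpha_c$, and repeat the argument for Theorem \ref{thm:contact}(iii), using a forward extension for each $R$.\qed

\section{Regularity across free boundaries}\label{sec:across}

\subsection{Estimates without an obstacle}
Write $\ell_v(x)=v(0,0)+Dv(0,0)\cdot x$.

\begin{lemma}\label{lem:free}
Let $Hv=0$ and $|v-\ell|\le\e$ in $Q_1$. Suppose that $\Lambda^{-1}\le\e+\mu\le\Lambda$, where $\mu=|D\ell|+s$. Then
\begin{equation}\label{free1}
|Dv-D\ell|+|v_t|\le C\e\quad\text{in }Q_{1/2},
\end{equation}
with $C$ depending on the data and $\Lambda$. If $(E_\beta)$ holds, $0<\alpha<\beta$ and $\alpha\le1/(p-1)$, then
\begin{equation}\label{free2}
|v-\ell_v|\le C\e(|x|^{1+\alpha}+|t|)\quad\text{in }Q_1,
\end{equation}
where $C$ depends also on $\alpha,\beta,K$.
\end{lemma}

\begin{proof}
The interior estimates and interpolation give $|Dv-D\ell|\le C\e^{\beta_0/(1+\beta_0)}$ in $Q_{3/4}$. So there is $\e_0>0$ such that
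\begin{equation}\label{nondeg}
\e\le\e_0\quad\Longrightarrow\quad\mu\ge\frac1{2\Lambda}\ \text{ and }\ |Dv-D\ell|\le\frac\mu2\ \text{ in }Q_{3/4}.
\end{equation}
If $\e>\e_0$, then \eqref{free1} follows from the interior estimates and Theorem \ref{thm:ut}. If $\e\le\e_0$, then $v-\ell$ and its difference quotients in space and time solve uniformly parabolic equations. Two applications of the energy estimate bound the local $L^2$ norms of $Dv-D\ell$ and $D^2v$, and hence of $v_t$, by $C\e$. Local boundedness of the difference quotients gives \eqref{free1}.

Let $v_0=v(\cdot,0)$. By \eqref{free1} and the continuity of $Dv$, we have $|\ddiv a(Dv_0)|\le C\e$ in $B_{1/2}$ in the sense of distributions. For $r\le1/2$, let $h$ solve $\ddiv a(Dh)=0$ in $B_r$ with $h-v_0\in W_0^{1,p}(B_r)$. Test the difference of the two equations with $(\pm(v_0-h)-k)_+$. By \eqref{mono}, the principal term controls $|Dv_0-Dh|^p$. When $\e\le\e_0$ it also controls $|Dv_0-Dh|^2$, by \eqref{nondeg}. Stampacchia's iteration therefore gives
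\[
\sup_{B_r}|v_0-h|\le\begin{cases}C\e^{1/(p-1)}r^{p'}&\text{if }\e>\e_0,\\ C\e r^2&\text{if }\e\le\e_0.\end{cases}
\]
Both bounds are at most $C\e r^{1+\alpha}$. Applying $(E_\beta)$ to $h$, we obtain
\[
E(v_0,\sigma r)\le K\sigma^{1+\beta}E(v_0,r)+C\e r^{1+\alpha},\qquad0<\sigma<1.
\]
Fix $\sigma$ with $K\sigma^{\beta-\alpha}\le1/2$ and iterate. This gives $E(v_0,r)\le C\e r^{1+\alpha}$. Summing the differences of the best affine approximations over dyadic radii yields $|v_0-\ell_v|\le C\e|x|^{1+\alpha}$. With \eqref{free1}, this proves \eqref{free2} in $Q_{1/2}$. In the rest of $Q_1$ it follows from $|v-\ell_v|\le C\e$.
\end{proof}

\begin{lemma}\label{lem:E}
\begin{enumerate}
\item[(i)] Property $(E_\beta)$ holds for some $\beta>0$ and $K$ depending only on the data.
\item[(ii)] Assume \eqref{C2}, and let $0<\beta<1$. If $[Dv]_{C^{0,\beta}(B_{1/2})}\le C(\sup_{B_1}|v|+s)$ for all bounded stationary solutions, then $(E_\beta)$ holds.
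\end{enumerate}
\end{lemma}

\begin{proof}
Let $\e=E(v,1)>0$ be attained by $\ell$. Subtract a constant and rescale so that $\ell(0)=0$ and $\e+|D\ell|+s=1$. If $\e>\e_0$, the required decay follows from the interior estimates in case (i), and from the hypothesis in case (ii).

Let $\e\le\e_0$. The difference quotients of $v-\ell$ are bounded by $C\e$ and solve uniformly elliptic equations, by \eqref{free1} and \eqref{nondeg}. De Giorgi's theorem gives (i). Under \eqref{C2}, $\partial a$ is Lipschitz on the ball $|z-D\ell|\le\mu/2$. Hence $\partial a(Dv)$ is bounded in $C^{0,\beta_0}$, and Schauder estimates give $|D^2v|\le C\e$ in $B_{1/4}$. This proves (ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:int}}
Use the notation \eqref{notation}, and let $\F$ be the family of all fields with the given data. Since $\alpha\le1/(p-1)<\alpha_c$, Proposition \ref{prop:near} applies. Let $\lambda$ be its constant. If $d=0$, we are done.

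Suppose that $0<d\le4$. Define $\varrho$ by $d=4\varrho\omega(\varrho)$, and put $\delta=\varrho\omega(\varrho)$ and $m=\lambda\vp(\varrho)$. Let $v$ be given by Lemma \ref{lem:repl} in $Q_\varrho(m)$. Then $|v-\ell|\le(\lambda+2)\delta$ and $v(0,0)\ge4\delta$. Since $m$ is comparable to $\omega(\varrho)+\mu$, Lemma \ref{lem:free} applies after the $(\varrho,m)$-rescaling. By \eqref{free1}, for $\sigma\le1/2$,
\[
u-\psi\ge v-\ell-3\delta\ge(1-C\sigma)\delta\quad\text{in }Q_{\sigma\varrho}(m).
\]
Fix $\sigma$ with $C\sigma<1$, and put $\rho=\sigma\varrho$. Then $Hu=0$ in $Q_\rho(m)$. Lemma \ref{lem:free}, now applied to $u$, gives $|D\ell_u-D\ell|\le C\omega(\varrho)$ and
\begin{equation}\label{small}
|u-\ell_u|\le C\rho\,\omega(\varrho)\Bigl[\Bigl(\frac{|x|}\rho\Bigr)^{1+\alpha}+\frac{m^{p-2}|t|}{\rho^2}\Bigr]\quad\text{in }Q_\rho(m).
\end{equation}
If $d>4$, then $u>3>\psi$ in $Q_1$. Both estimates then hold with $\rho=\varrho=m=1$, by Lemma \ref{lem:free} with $\e=1$ and the constant affine function $d$.

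Let $\vp_u=\max\{\omega,|D\ell_u|+s\}$. The bound on $D\ell_u-D\ell$ gives $\vp(r)\le C\vp_u(r)$ for $r\ge\varrho$. By \eqref{mod}, it follows that $m\le C(\varrho/r)^\alpha\vp_u(r)$ for $r\le\varrho$. Let $\bar\lambda$ be a large constant, and let $(x,t)\in Q_r(\bar\lambda\vp_u(r))$. If $r\le\varrho$, then
\[
m^{p-2}|t|\le(C/\bar\lambda)^{p-2}\varrho^2(r/\varrho)^{2-\alpha(p-2)}\le\rho^2(r/\varrho)^{1+\alpha},
\]
because $\alpha(p-1)\le1$. There are three ranges of $r$.
\begin{itemize}
\item If $r\le\rho$, then \eqref{small} and \eqref{mod} give $|u-\ell_u|\le Cr\omega(\varrho)(r/\varrho)^\alpha\le Cr\omega(r)$.
\item If $\rho<r\le\varrho$, then $(x,t)\in Q_\varrho(m)$. There $|u-\ell|+|\ell-\ell_u|\le C\delta\le Cr\omega(r)$.
\item If $r>\varrho$, then $r\in I$ and $(x,t)\in Q_r(\lambda\vp(r))$. Apply Proposition \ref{prop:near}, and note that $|\ell-\ell_u|\le d+Cr\omega(\varrho)\le Cr\omega(r)$.
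\end{itemize}
Thus $\ell_u$ is an $\omega$-expansion of $u$ with constant $\bar\lambda$, once $\bar\lambda$ is large enough.\qed

\subsection{Proofs of Theorem \ref{thm:sharp} and Corollary \ref{cor:plap}}\label{sub:sharp}
Let $v$ be a bounded stationary solution in $B_1$, and let $\ell_0$ attain $\e=E(v,1)>0$. We embed $v$ in an obstacle problem. Put $G(x)=|x|^{1+\alpha}$ and $\ell=\ell_0-\e$, and define on $\R^n$
\[
u=\begin{cases}\min\{v,\ \ell_0+\e(3-8G)\}&\text{in }B_1,\\ \ell_0+\e(3-8G)&\text{outside }B_1,\end{cases}\qquad\psi=\min\{u,\ \ell+8\e G\}.
\]
We have $u=v$ where $G\le1/4$, and $u=\ell_0+\e(3-8G)$ where $G\ge1/2$. The latter function is concave, and therefore a supersolution. So $u$ is a continuous supersolution. Since $u\le\ell+2\e$, the set $\{u>\psi\}$ lies in $\{G<1/4\}$. Thus $u$ is a time-independent solution of \eqref{obs}. Also $u-\ell\ge-8\e G$, so that $|\psi-\ell|\le8\e G$.

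Choose $R\ge1$ with $|D\ell|+s\le\e R^\alpha$. The $(R,1)$-rescaling of $(u,\psi)$ is admissible with $M=10\e R^\alpha$. The hypothesis gives $E(u,r)\le10\lambda\e r^{1+\alpha}$ for $r\le R$. Since $u=v$ in $B_{1/4}$, this proves $(E_\alpha)$.

Now let $s=0$. Solve $\ddiv a(D\phi)=1$ in $B_1$ with $\phi=0$ on $\partial B_1$. Then $t+\phi(x)$ is a solution, and $\phi$ has an interior minimum point $x_0$, at which $D\phi=0$. For a small fixed $\rho$, consider
\[
u(x,t)=\rho t+\rho^{-1}\phi(x_0+\rho x).
\]
Together with a sufficiently negative constant obstacle, it forms an admissible pair for large $M$. Its expansion can only be the constant $u(0,0)$. Evaluating on the line $x=0$ gives
\[
\rho(\lambda M)^{2-p}r^{2-\alpha(p-2)}\le\lambda Mr^{1+\alpha},\qquad0<r\le1.
\]
Hence $\alpha\le1/(p-1)$. This proves Theorem \ref{thm:sharp}.

The $p$-Laplacian satisfies \eqref{C2}, and \eqref{gap} holds for $n=2$ by \cite[Proposition 2]{ATU}. So Corollary \ref{cor:plap} follows from Lemma \ref{lem:E}(ii) and Theorems \ref{thm:int} and \ref{thm:sharp}.\qed

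\section{The contact threshold of the $p$-Laplacian}\label{sec:model}

We prove Theorem \ref{thm:bounds}. Throughout this section $Hu=\Delta_pu-u_t$.

\subsection{The lower bound}

\begin{lemma}\label{lem:bern}
Let $0<b<\alpha_0/(1+\alpha_0)$. If $Hu=0$ and $0\le u\le M$ in $Q_1$, then $|Du|\le Cu^b$ in $Q_{1/2}$, with $C=C(n,p,b,M)$.
\end{lemma}

\begin{proof}
By adding a constant which is later sent to zero, we may assume $\inf u>0$. Put $q=|Du|$. Take $\zeta\in C_0^\infty(Q_1)$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/2}$. Consider a point where $\zeta qu^{-b}$ attains a positive maximum. Near this point $q>0$, so $u$ is smooth. Let
\[
e=\frac{Du}q,\qquad\mathbf A=q^{p-2}\bigl(\mathrm{Id}+(p-2)e\otimes e\bigr),\qquad S=\frac u{q^p}\mathbf A^{1/2}D^2u\,\mathbf A^{1/2},
\]
and let $\mathcal L=\partial_t-\ddiv(\mathbf AD\,\cdot)$. Since $\mathcal Lu_{x_i}=0$ and $\mathbf ADu=(p-1)q^{p-2}Du$,
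\[
\mathcal L(q^p)=-p\,\frac{q^{2p}}{u^2}|S|^2,\qquad\mathcal Lu=-(p-2)\frac{q^p}u\tr S .
\]
Put $\xi=u/(\zeta q)$, and suppose that $\xi$ is small. At the maximum point $D\log q=bD\log u-D\log\zeta$, so $\langle Se,e\rangle=(p-1)b+O(\xi)$. Also $\mathcal L\log(\zeta qu^{-b})\ge0$ there. Multiply this inequality by $u^2/q^p$. Using
\[
\mathcal L\log h=\frac{\mathcal Lh}h+\langle\mathbf AD\log h,D\log h\rangle,\qquad|\ddiv\mathbf A|\le Cq^{p-3}|D^2u|,
\]
we obtain
\[
0\le-|S|^2+(p-2)b\tr S+(p-1)b(pb-1)+C\xi(1+|S|)+\frac{Cu^2}{\zeta q^p}.
\]
Work in an orthonormal basis containing $e$. The entry $\langle Se,e\rangle$ contributes $-(p-1)b^2+O(\xi)$ to the first two terms. Each of the other $n-1$ diagonal entries contributes at most $(p-2)^2b^2/4$. Absorbing $C\xi|S|$ changes these bounds by $O(\xi)$. Hence
\[
0\le(p-1)b\Bigl[b\Bigl(1+\frac1{\alpha_0}\Bigr)-1\Bigr]+C\xi+\frac{Cu^2}{\zeta q^p}.
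\]
The first term is a negative constant. So at the maximum point either $\xi\ge c$, that is, $\zeta q\le Cu$, or else $(\zeta q)^p\le Cu^2$. Since $b<1/(p-1)<2/p$, both alternatives give $\zeta qu^{-b}\le C$.
\end{proof}

Let $\alpha<\alpha_0$, and choose $b$ as in the lemma with $b(1+\alpha)>\alpha$. If $u\ge0$ is an entire solution satisfying \eqref{growth}, then its $(R,R^\alpha)$-rescalings, $R\ge1$, are uniformly bounded in $Q_1$. The lemma gives
\[
|Du|\le CR^{\alpha-b(1+\alpha)}u^b\quad\text{in }Q_{R/2}(R^\alpha).
\]
Letting $R\to\infty$ shows that $Du=0$, so $u$ is constant. Thus $\alpha_c\ge\alpha_0$. The traveling wave $c(x_1+t)_+^{(p-1)/(p-2)}$ violates $(L_{1/(p-2)})$. This proves \eqref{lower}.

\subsection{The upper bound}
Assume $\sigma_0<1$ and $\e_1\le1$. In this subsection $m=p-1$ and $k=p-2$; note that $\e_1<1/k$. For $0\le\e<1/k$, put $\alpha=1/(p-1)+p'\e$ and $\theta=2-k\alpha>0$. We look for a solution
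\[
U(x,t)=c_0(-t)^{(1+\alpha)/\theta}f(\xi),\qquad\xi=|x|^{p'}(-t)^{-p'/\theta},\qquad t<0,
\]
with $f=0$ on $[0,1]$ and $V=f'>0$ on $(1,\infty)$. If $c_0^k\theta(p')^m=1$, the equation becomes
\begin{equation}\label{profile}
\xi V-(1+\e)f=NV^m+\xi(V^m)'.
\end{equation}
Let a dot denote the derivative with respect to $\tau=\log\xi$. Put $Y=\dot V/V$ and $X=\xi/(mV^k)$. The derivative of \eqref{profile} is equivalent to
\begin{equation}\label{system}
\dot Y=X(Y-\e)-Y(mY+N),\qquad\dot X=X(1-kY).
\end{equation}
We record two consequences:
\begin{equation}\label{facts}
\dot Y<Y(X-N)\ \text{ if }Y>0,\qquad\ddot Y=X(1-kY)(Y-\e)\ \text{ if }\dot Y=0.
\end{equation}

\emph{Step 1: the orbit leaving the free boundary.} Put $Z=1/X$ and $P=Y/X$, and use the variable $\varsigma$ with $d\varsigma=X\,d\tau$. Then
\[
Z_\varsigma=Z(kP-Z),\qquad P_\varsigma=P-P^2-Z\bigl(\e+(N+1)P\bigr).
\]
The point $(Z,P)=(0,1)$ is a saddle with eigenvalues $k$ and $-1$. Follow the branch of its unstable manifold in $\{Z>0\}$. It depends continuously on $\e$. Since $\dot Z\to k$ at the saddle, the branch starts at a finite value of $\tau$, which we take to be $0$. Near the saddle $Z^2\dot Y$ is close to $-k$, so $Y$ initially decreases from $+\infty$.

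Define $V=(\xi Z/m)^{1/k}$ and $f=\int_1^\xi V$. As $\xi\downarrow1$, both $V$ and $(V^m)'=VP$ tend to zero. Hence \eqref{profile} holds, also across $\xi=1$.

\emph{Step 2: if $\e\le\e_1$, then $Y$ reaches $1/k$ at a finite time $\tau_0$, with $\dot Y<0$ on $(0,\tau_0]$ and $X(\tau_0)\le\sigma_0N$.} Let $J$ be the maximal initial interval on which $Y>1/k$. By \eqref{facts}, $\dot Y$ has no first zero in $J$. So $Y$ and $X$ decrease there.

Put $b=2+\sqrt{2(N+2)}$ and $c=(N+b)/m$. A calculation gives $cb/(b-2)=\sigma_0N$. Thus $c<N$, which means $b<kN$, and so $b/k<c<\sigma_0N$. The function $G=P+cZ-1$ tends to zero at the saddle and satisfies
\[
G_\varsigma=-(P+Z)G+Z(bP-1-\e).
\]
Since $\e\le1$, we have $G\ge0$ as long as $P\ge2/b$.

If $P$ reaches $2/b$ within $J$, then at the first such time $X\le cb/(b-2)=\sigma_0N$. Otherwise $X<bY/2$ on $J$. In that case either $\inf_JY=1/k$, and so $\inf_JX\le b/(2k)$, or else $J$ is unbounded and $X\to0$ by \eqref{system}. In every case $\inf_JX\le\sigma_0N<N$. The first inequality in \eqref{facts} now shows that $J$ is bounded and that $\dot Y(\tau_0)<0$.

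\emph{Step 3: shooting.} Let $\mathcal S$ be the set of $\e\in(0,1/k)$ for which $Y$ reaches the value $\e$, with $\dot Y<0$ up to and including that time. This set is open. We claim that $\e_1\in\mathcal S$. While $Y>0$ we have $\dot X\le X$. By Step 2 and \eqref{facts}, as long as $Y>0$,
\[
\dot Y/Y<N(\sigma_0e^{\tau-\tau_0}-1)\le0,\qquad0\le\tau-\tau_0\le\log(1/\sigma_0).
\]
The integral of the middle expression over this interval is $N(1-\sigma_0+\log\sigma_0)=\log(k\e_1)$. The claim follows.

Now take $\e=\inf\mathcal S\in[0,\e_1)$. Suppose that $\dot Y$ has a first zero before $Y$ reaches $\e$. By Step 2, $Y<1/k$ at that time, so $\ddot Y>0$ by \eqref{facts}. Then $\dot Y$ becomes positive before $Y$ reaches $\e$. This persists for nearby parameters, which contradicts $\e\in\overline{\mathcal S}$.

Nor can $Y$ reach $\e$. If $\e>0$, then $\dot Y<0$ at that time by \eqref{system}, so the open set $\mathcal S$ would contain its infimum. If $\e=0$, the line $Y=0$ is invariant.

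Therefore the orbit exists for all $\tau>0$, with $\dot Y<0$ and $Y>\e$. It follows from \eqref{system} that $X$ eventually grows exponentially, and that $0<Y-\e\le C/X$ for $\tau\ge\tau_0$. So $Y-\e$ is integrable at infinity, and $f(\xi)/\xi^{1+\e}$ has a finite positive limit.

\emph{Step 4: conclusion.} The function $U$ is a nonnegative solution for $t<0$. By Step 3 it extends continuously to $t=0$, with $U(x,0)=c_1|x|^{1+\alpha}$ and $c_1>0$. Apply Theorem \ref{thm:contact}(ii) to a forward extension of $U$, with $\psi=0$. It gives $U(x,0)\le C|x|^{1+\alpha'}$ near the origin for every $\alpha'<\alpha_c$. Hence
\[
\alpha_c\le\alpha\le\frac1{p-1}+p'\e_1 .
\]
Together with Theorem \ref{thm:contact}(i), this proves \eqref{upper}.\qed

\end{document}
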